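\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SxS}{S^2\times S^2}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\FSW}{\mathrm{FSW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\rank}{rank}

\title[Exotic $\RR^4$'s with Mapping Class Groups of Infinite Rank]{Exotic $\RR^4$'s with Compactly Supported Mapping Class Groups of Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

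\begin{document}

\begin{abstract}
We give a short proof of Shivkumar's theorem that, for every $n$, uncountably many exotic $\RR^4$'s have compactly supported mapping class group of rank at least $n$. Our examples have infinite rank, which answers a question of his. We build one diffeomorphism by undoing a cut-and-paste operation along two different discs, and then take end sums. No pseudoisotopy theory or cork theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{compactly supported mapping class group} $\MCG_c(\R)$ of an open manifold $\R$ consists of its compactly supported diffeomorphisms, up to compactly supported isotopy. If $\R$ is homeomorphic to $\RR^4$, the Alexander trick makes every element topologically trivial, so the group records purely smooth information.

Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz found the first exotic $\RR^4$ for which this group is nontrivial, by enclosing the support of a Dehn twist in an open topological ball \cite[Theorem C]{KLMM}. (Nontriviality for the standard $\RR^4$ has since been obtained with a $\ZZ/2$-valued invariant \cite{KPT}.) Shivkumar produced, for each $n$, uncountably many examples of rank at least $n$, and asked whether the rank can be infinite \cite[Theorem 1.2, Question 1.4]{Shi}. He starts with $n$ independent diffeomorphisms of a closed manifold and isotopes them into a common contractible submanifold with simply-connected exterior. This requires a refinement of the diffeomorphism cork theorem of Krushkal, Mukherjee, Powell and Warren \cite{KMPW}.

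We use a single diffeomorphism, whose support is already small when it is defined. Call a compact $4$-manifold a \emph{disc exterior} if it becomes $B^4$ when $2$-handles are attached along some framed link in its boundary. For a closed simply-connected $Z$ with $b^+>2$ and a spin$^c$ structure of formal dimension $-1$, write $\FSW:\T(Z)\to\ZZ$ for the families Seiberg--Witten invariant. It is a homomorphism on the group $\T(Z)$ of mapping classes acting trivially on homology.

\begin{proposition}\label{prop:main}
For a suitable spin$^c$ structure on $Z=K3\#3\CPb\#(\SxS)$, there are a disc exterior $K\subset Z$ with $\pi_1(Z\setminus K)=1$ and a homologically trivial diffeomorphism $f$, supported in $\Int K$, such that $\FSW(f)$ is odd. Moreover, $K$ is disjoint from a copy $D\subset Z$ of $\CPb\setminus B^4$.
\end{proposition}

Adding Casson handles to $K$ gives an exotic $\RR^4$ which embeds both in $Z$ and in the standard $\RR^4$. In an end sum of copies of it, we can detect any one copy of $f$ by placing the other summands in small balls. This gives Shivkumar's theorem for all $n$ at once, and answers his question.

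\begin{theorem}\label{thm:main}
There are uncountably many pairwise non-diffeomorphic exotic $\RR^4$'s $\R$ such that $\MCG_c(\R)$ has a subgroup $\bigoplus_{i=1}^\infty\ZZ$ which injects into its abelianization. In particular, $\rank\MCG_c(\R)\geq n$ for every $n$.
\end{theorem}

We need only two parity computations for $\FSW$. Fix a diffeomorphism $\rho$ of $\SxS$ which acts by $-1$ on $H_2$ and is the identity on a ball; a product of two reflections is isotopic to one. Then $\rho$ also acts on any manifold with a specified $\SxS$ summand. Spin$^c$ structures are always extended over such a summand by its spin structure.

\begin{lemma}\label{lem:gauge}
Let $X,X'$ be closed and simply-connected with $b^+>1$, and let $\s,\s'$ be spin$^c$ structures on them of formal dimension $0$. Put $Z=X\#(\SxS)$ and $Z'=X'\#(\SxS)$, and let $g\in\T(Z)$.
\begin{enumerate}
\item If $g$ is supported in a smooth $4$-ball, then $\FSW(g)$ is even.
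\item If $g=\phi^{-1}\rho\,\phi\,\rho^{-1}$ for a diffeomorphism $\phi:Z\to Z'$ with $\phi^*\s'=\s$, then
\[\FSW(g)\equiv\SW(X,\s)+\SW(X',\s')\pmod 2.\]
\end{enumerate}
\end{lemma}

Both parts follow at once from the gluing formula of Baraglia and Konno; see Section~\ref{sec:gauge}. Part (2) is their version \cite{BK} of Ruberman's construction \cite{Rub98}, and part (1) is a weak form of \cite[Lemma 1.3]{Shi}. Our new step is to write a diffeomorphism as in (2) as a product of two factors, each supported in a disc exterior. If the product has odd invariant, then so does one of the factors.

The remaining inputs are classical: the Seiberg--Witten invariants of a blown-up $K3$ surface, the theorems of Casson and Freedman on Casson handles, and Taubes's uncountable family of exotic $\RR^4$'s. Compared with \cite{Shi}, we dispense with Cerf theory and the cork theorem, the stable isotopy of Ruberman's examples, the Melvin--Schwartz lemmas, the Boyer--Stong classification, and the Donaldson and Bauer--Furuta invariants of families.

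Several ideas are borrowed. The manifold $K$ is modeled on the surgered Quinn core of \cite{Qui,KMPW}, although no pseudoisotopy appears here. Building an exotic $\RR^4$ from a disc exterior and Casson handles goes back to \cite{Cas,DF}. Embedding one summand essentially and the others trivially is a device from \cite{AKMR,Gom}. Uncountability is obtained by Gompf's method \cite[\S3]{Gom}, as it is in \cite{Shi}.

\subsection{Notation and Conventions}
Manifolds are smooth and oriented. Diffeomorphisms and codimension zero embeddings preserve orientation, and immersions are generic. When a compact codimension zero submanifold is removed, its frontier is kept. We write $a$ and $b$ for the spheres $S^2\times\mathrm{pt}$ and $\mathrm{pt}\times S^2$, and for their homology classes. For a disc $d$ with framed boundary, $d\cdot d$ is the homological self-intersection number relative to the framing. Thus, if $d$ is embedded, the framing extends over $d$ exactly when $d\cdot d=0$.

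\section{Diffeomorphisms of Disc Exteriors}\label{sec:exteriors}

\subsection{Background}
Suppose that two embedded spheres of square zero meet transversely in one point. A regular neighborhood of their union is a punctured $\SxS$, and surgery on either sphere replaces it by a ball. Hence:
\begin{itemize}
\item[($*$)] The two surgered manifolds are diffeomorphic by a map which is the identity outside this neighborhood.
\end{itemize}

We will use the Norman trick \cite{Nor} in the following form.

\begin{lemma}\label{lem:norman}
Let $\Sigma$ be an immersed sphere or properly immersed disc in a connected $4$-manifold $Y$. Let $k$ be the larger of its numbers of positive and of negative double points. Then $Y\#(\SxS)$ contains an embedded sphere or disc $\Sigma^+$, with the same boundary, in the class $[\Sigma]+a$. It meets a copy of $b$ in one point and the diagonal of $\SxS$ in $2k+1$ points. Given finitely many surfaces in $Y$ transverse to $\Sigma$, we may assume that $\Sigma^+$ meets them exactly where $\Sigma$ does.
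\end{lemma}

\begin{proof}
Add local kinks until there are $k$ double points of each sign, and tube the result to $a$. It now meets each of $2k$ parallel copies of $b$ once. At a double point of sign $\epsilon$, tube one sheet to one of these copies, oriented as $-\epsilon b$, along an arc in the other sheet. With disjoint arcs and distinct copies, this removes all the double points, and the copies of $b$ cancel in homology. The tubes follow arcs, so they can be kept away from the given surfaces, the diagonal, and a further copy of $b$.
\end{proof}

\begin{theorem}[Casson {\cite[Lectures I, II]{Cas}}, Freedman {\cite[Theorems 1.1, 3.1]{Fre}}]\label{thm:casson}
Let $E$ be a compact simply-connected $4$-manifold, and let $d_1,\dots,d_r$ be immersed discs bounded by a framed link in $\partial E$. Suppose that there are classes $x_i\in H_2(E)$ such that, for all $i,j$,
\begin{equation}\label{eq:casson}
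d_i\cdot d_j=0,\qquad x_i\cdot d_j=\delta_{ij},\qquad x_i\cdot x_j=0.
\end{equation}
\begin{enumerate}
\item[(a)] After finger moves, the complement of $\bigcup d_i$ is simply-connected.
\item[(b)] There are disjoint Casson handles in $E$ attached along the framed link.
\item[(c)] Relative to its attaching region, every Casson handle is homeomorphic to the open $2$-handle $D^2\times\RR^2$, and also embeds smoothly in it.
\end{enumerate}
\end{theorem}

\subsection{Disc exteriors}
Let $P$ be a disc exterior, with framed link $m_1\cup\dots\cup m_r$. The exact sequence of $(B^4,P)$ shows that the $m_i$ form a basis of $H_1(P)\cong\ZZ^r$, and that $H_2(P)=H^2(P)=0$. If $P$ lies in the interior of a $4$-manifold $Y$, then $H_2(Y,Y\setminus P)\cong H^2(P)=0$, so
\begin{equation}\label{eq:onto}
H_2(Y\setminus P)\to H_2(Y)\text{ is onto.}
\end{equation}

\begin{lemma}\label{lem:discs}
Suppose that $Y$ is compact with odd intersection form and that $Y\setminus P$ is simply-connected. Then the $m_i$ bound immersed discs in $Y\setminus P$ satisfying the hypotheses of Theorem~\ref{thm:casson}.
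\end{lemma}

\begin{proof}
Choose any immersed discs $d_i$ bounded by the $m_i$. Restrict to $\partial P$ the basis of $H^1(P)$ dual to the $m_i$, and take Poincar\'e duals. With suitable signs, this gives classes $x_i$ with $x_i\cdot d_j=\delta_{ij}$. They are carried by the boundary, so they pair trivially with all of $H_2(Y\setminus P)$.

By \eqref{eq:onto} some $y\in H_2(Y\setminus P)$ has odd square. Subtracting $\sum(y\cdot d_i)x_i$, we may assume that $y\cdot d_i=0$ for all $i$. Every class in $H_2(Y\setminus P)$ is spherical, and so can be added to a disc. Add $y$ to each $d_i$ of odd square, so that all squares become even. Then the discs
\[d_i-\tfrac12(d_i\cdot d_i)\,x_i-\sum_{j>i}(d_i\cdot d_j)\,x_j\]
satisfy \eqref{eq:casson}.
\end{proof}

\begin{lemma}\label{lem:plumb}
Let $P\subset Y$ be a disc exterior whose framed link has two components $v,w$. Suppose that they bound transverse embedded discs $V,W\subset Y\setminus P$ with $V\cdot V=W\cdot W=V\cdot W=0$. Then a regular neighborhood $K$ of $P\cup V\cup W$ is a disc exterior.
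\end{lemma}

\begin{proof}
Say that $V$ and $W$ meet in $k$ points of each sign. Then $K$ is obtained from $P$ by attaching the two $2$-handles and plumbing them together $k$ times with each sign, so its diffeomorphism type depends only on $k$. We may therefore work in a model. Start with the disjoint cores of the two handles in $B^4\subset\RR^4$, and let $V,W$ result from $k$ finger moves between them, along arcs outside $P$.

Thickening the $k$ Whitney discs that undo these moves attaches $k$ $2$-handles to $K$. The result is a regular neighborhood of the union of $P$, the original cores and the $k$ arcs. This is $B^4$ with $k$ $1$-handles, which we cancel with $k$ more $2$-handles.
\end{proof}

\subsection{A twist that can be undone in two ways}
Let $N$ be a regular neighborhood of two embedded spheres $A,B$ of square zero which meet in three points, of signs $+,-,+$. It is a plumbing, determined by these data. Let $P$ and $P'$ be the results of surgery on $N$ along $B$ and along $A$ respectively, so that $\partial P=\partial P'=\partial N$. This pair underlies the Akbulut cork, and is a \emph{protocork} in the language of \cite{Lad}. The next lemma is essentially due to Casson; see \cite[Lecture III]{Cas} and \cite[\S9.3]{GS}.

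\begin{lemma}\label{lem:model}
There is a framed link $v\cup w\subset\partial N$, with corresponding $2$-handles $h_v,h_w$, such that:
\begin{enumerate}
\item $P\cup h_v\cup h_w\cong B^4$;
\item for each $u\in\{v,w\}$, there is a diffeomorphism $P\cup h_u\to P'\cup h_u$ which is the identity near the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Around the point $a\cap b\in\SxS$ choose a box $J=D^2\times[-1,1]^2$, with coordinates $(z,s,t)$, in which
\[a=\alpha_0\times[-1,1]\times\{0\},\qquad b=\beta\times\{0\}\times[-1,1]\]
for two diameters $\alpha_0,\beta$ of $D^2$. Isotope $\alpha_0$, fixing its ends, to an arc $\alpha$ which crosses $\beta$ as the graph of $x^3-x$ crosses the $x$-axis. Running this isotopy as $|s|$ decreases from $1$ to $0$ moves $a$, within $J\cap\{t=0\}$, to a sphere $A$. It meets $B=b$ in three points of signs $+,-,+$, so we may identify $N$ with a regular neighborhood of $A\cup B$.

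The arcs $\alpha,\beta$ bound two bigons $G_1,G_2$ in the disc $\{s=t=0\}$. They are Whitney discs for $A$ and $B$, and they meet only in the middle intersection point. Outside $N$ they thicken to disjoint $2$-handles, which we call $h_v$ and $h_w$.

(1) The set $A\cup B\cup J$ collapses to $A\cup B\cup G_1\cup G_2$. Indeed, keeping $A\cup B$ throughout, collapse $J$ to $\{st=0\}$, then to the disc $\{s=t=0\}$, and then to the bigons. The same set equals $a\cup b\cup J$, which collapses to $a\cup b$. By uniqueness of regular neighborhoods, $N\cup h_v\cup h_w$ is a punctured $\SxS$ with $B$ as a factor. Surgery on $B$ turns it into $B^4$.

(2) A Whitney move inside $N\cup h_u$ isotopes $A$ to a sphere meeting $B$ once. Now apply ($*$).
\end{proof}

Next we arrange that replacing $P$ by $P'$ changes a Seiberg--Witten invariant. Such examples are known from \cite{Akb,BG}. We give one that needs no handle diagrams, in the spirit of the $h$-cobordisms from a manifold to itself studied in \cite{MSz,Sch}.

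\begin{lemma}\label{lem:example}
There is a simply-connected $E$, containing a copy $D$ of $\CPb\setminus B^4$, such that $X=E\cup_\partial P$ and $X'=E\cup_\partial P'$ are both diffeomorphic to $K3\#3\CPb$. They carry spin$^c$ structures $\s,\s'$ of formal dimension $0$ which agree on $E$ and satisfy $\SW(X,\s)=\pm1$ and $\SW(X',\s')=0$.
\end{lemma}

\begin{proof}
Take an elliptic $K3$ surface with a section and a nodal fiber $F$. The fiber is an immersed sphere of square zero with one double point. Lemma~\ref{lem:norman} gives an embedded sphere $A\subset K3\#(\SxS)$ which meets the section once, a copy of $b$ once, and the diagonal three times. Blow up two generic points of the diagonal and one point away from all these surfaces. Call the result $M$, the exceptional spheres $e_1,e_2,e_3$, and the proper transform of the diagonal $B$. In homology,
\[A=F+a,\qquad B=a+b-e_1-e_2.\]
So $A^2=B^2=0$ and $A\cdot B=1$, and $A\cup B$ has regular neighborhood $N$. Put $E=M\setminus N$, and let $D$ be a tubular neighborhood of $e_3$. The section meets $A\cup B$ in a single point of $A$, and $e_1$ meets it in a single point of $B$. The meridians of $A$ and $B$ therefore die in $E$, and $\pi_1(E)=1$.

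The manifolds $X$ and $X'$ are the surgeries of $M$ along $B$ and $A$. Each of these spheres meets $b$ once, so ($*$) identifies both manifolds with the surgery along $b$, which is $K3\#3\CPb$.

Consider the spin$^c$ structure on $M$ whose first Chern class is dual to the characteristic class
\[c=e_1+e_2+e_3-2a.\]
Since $c\cdot B=c\cdot A=0$, it induces structures $\s$ on $X$ and $\s'$ on $X'$, and these agree on $E$. To find their Chern classes in $K3\#3\CPb$, we project $c$ orthogonally to $\{B,b\}^\perp$ or $\{A,b\}^\perp$ respectively, and reduce modulo $b$. As $c\cdot b=-2$, the results are
\[c+2B\equiv-e_1-e_2+e_3,\qquad c+2A=e_1+e_2+e_3+2F.\]
Both have square $-3=2\chi+3\sigma$, so the formal dimensions are $0$. The Seiberg--Witten invariant of $K3\#3\CPb$ is $\pm1$ on the classes $\pm e_1\pm e_2\pm e_3$ and vanishes on all others \cite[\S\S2.4, 3.1]{GS}.
\end{proof}

\subsection{The diffeomorphism}

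\begin{proof}[Proof of Proposition~\ref{prop:main}]
Keep the notation of Lemmas~\ref{lem:model} and~\ref{lem:example}. The form of $X\setminus D$ is unimodular of signature $-18$, hence odd. By Lemma~\ref{lem:discs} and Theorem~\ref{thm:casson}(a), the curves $v,w$ bound immersed discs $d_1,d_2\subset E\setminus D$ with all $d_i\cdot d_j=0$ and with simply-connected complement. Capping off meridians in this complement gives immersed spheres $T_1,T_2$ such that $T_i$ meets $d_1\cup d_2$ in a single point, which lies on $d_i$.

Take the connected sum with $\SxS$ at a point of $E\setminus D$ away from these surfaces. Write
\[E^+=E\#(\SxS),\qquad Z=E^+\cup P,\qquad Z'=E^+\cup P'.\]
Apply Lemma~\ref{lem:norman} to $d_1$ and to $d_2$ separately, without changing their intersections with $T_1$ and $T_2$. We get embedded discs $V,W\subset E^+\setminus D$ in the classes $d_1+a$ and $d_2+a$. The disc $\rho V$ is also embedded and bounded by $v$, and its class is $d_1-a$. All intersection and self-intersection numbers among $V$, $\rho V$ and $W$ are therefore zero.

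Make $W$ transverse to $V$ and $\rho V$. Let $K_1,K_2\subset Z$ be regular neighborhoods, disjoint from $D$, of
\[P\cup V\cup W\qquad\text{and}\qquad P\cup\rho V\cup W.\]
By Lemma~\ref{lem:plumb}, both are disc exteriors. Since $E^+$ is simply-connected, $\pi_1(Z\setminus K_i)$ is normally generated by the meridians of the two discs. These are killed by $T_1$ and $T_2$, which $\rho$ fixes. So $\pi_1(Z\setminus K_i)=1$ for $i=1,2$.

Thin tubular neighborhoods $\nu V$ and $\nu W$ in $E^+$ are copies of $h_v$ and $h_w$. By Lemma~\ref{lem:model}(2), there are diffeomorphisms
\[\phi_V,\ \phi_W:Z\to Z'\]
which are the identity on $E^+\setminus\nu V$ and on $E^+\setminus\nu W$ respectively. Then $\rho\,\phi_V\rho^{-1}$ is the identity on $E^+\setminus\rho(\nu V)$. It follows that
\[f_1=\phi_V^{-1}\phi_W\qquad\text{and}\qquad f_2=\phi_W^{-1}\,(\rho\,\phi_V\rho^{-1})\]
are supported in $\Int K_1$ and $\Int K_2$ respectively. By \eqref{eq:onto}, both act trivially on homology.

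The structures $\phi_V^*\s'$ and $\s$ agree outside $U=P\cup\nu V$. By Lemma~\ref{lem:model}(1), $U$ is a disc exterior, so $H^2(U,\partial U)\cong H_2(U)=0$ and they agree on all of $Z$. Since $f_1f_2=\phi_V^{-1}\rho\,\phi_V\rho^{-1}$, Lemma~\ref{lem:gauge}(2) gives
\[\FSW(f_1)+\FSW(f_2)\equiv\SW(X,\s)+\SW(X',\s')\equiv1\pmod2.\]
Choose $i$ with $\FSW(f_i)$ odd, and put $(K,f)=(K_i,f_i)$.
\end{proof}

\section{Exotic $\RR^4$'s}\label{sec:exotic}

Fix $Z$, $D$, $K$ and $f$ as in Proposition~\ref{prop:main}.

\begin{lemma}\label{lem:small}
There is an open set $R\subset Z$, containing $\Int K$ and disjoint from $D$, which is homeomorphic to $\RR^4$ and embeds smoothly in $\RR^4$.
\end{lemma}

\begin{proof}
The manifold $Y=Z\setminus D$ has odd intersection form, again because its signature is $-18$, and $Y\setminus K$ is simply-connected. By Lemma~\ref{lem:discs} and Theorem~\ref{thm:casson}(b), there are disjoint Casson handles in $Y\setminus K$ attached along the framed link of $K$. Let $R$ be the interior of their union with $K$. Ordinary $2$-handles along the same link give $B^4$. By Theorem~\ref{thm:casson}(c), $R$ is homeomorphic to $\Int B^4$ and embeds smoothly in it.
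\end{proof}

We recall two standard facts, both of which can be found in \cite[\S3]{Gom}. The first comes from Taubes's theorem on periodic ends.

\begin{theorem}[\cite{Tau}, {\cite[\S3]{Gom}}]\label{thm:taubes}
There are open sets $L_t\subset\CPb$, $t\in(0,1)$, each homeomorphic to $\RR^4$, such that whenever $s<t$ some compact codimension zero submanifold of $L_t$ does not embed in $L_s$.
\end{theorem}

The second concerns the end sum $R_0\natural R_1\natural\cdots$ of countably many manifolds homeomorphic to $\RR^4$. It is homeomorphic to $\RR^4$ and contains the $R_i$ as disjoint open sets. Each of its compact subsets lies in a boundary sum $C_0\natural\cdots\natural C_l$ of compact submanifolds $C_i\subset R_i$. We may take each $C_i$ to be connected and, by filling in its bounded complementary regions, to have connected boundary. Disjoint embeddings of the $C_i$ in any connected $4$-manifold then have connected complement, so they can be joined along arcs to give an embedding of the boundary sum.

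\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using rays that avoid the support of $f$, form
\[\R_t=L_t\,\natural\,R\,\natural\,R\,\natural\cdots,\qquad t\in(0,1).\]
Let $g_i\in\MCG_c(\R_t)$ be given by $f$ on the $i$-th copy of $R$ and by the identity elsewhere. The $g_i$ have disjoint supports, so they commute. We claim that they are linearly independent in the abelianization.

Suppose that $g_1^{n_1}\cdots g_m^{n_m}$ is a product of commutators. The diffeomorphisms and the isotopy in this relation have compact support. So the relation already holds in $\MCG_c(\Omega)$ for some open set $\Omega\subset\R_t$ which is homeomorphic to $\RR^4$ and has compact closure. Enclose $\Omega$ in a boundary sum $C_0\natural\cdots\natural C_l$ as above. Here $l\geq m$, $C_0\subset L_t$, and each other $C_i\subset R$ contains the support of $f$ in its interior.

For each $j=1,\dots,m$, embed this boundary sum in $Z$ by placing its summands as follows.
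\begin{itemize}
\item Place $C_j$ by the inclusion $R\subset Z$.
\item Place $C_0$ in $D$. This is possible because $C_0$ misses a ball in $\CPb$.
\item Place the remaining $C_i$ in disjoint smooth balls away from these two. This is possible because $R$ embeds in $\RR^4$.
\end{itemize}
A diffeomorphism of $Z$ supported in an open topological ball acts trivially on homology. Extending by the identity and applying $\FSW$ therefore defines a homomorphism $\lambda_j:\MCG_c(\Omega)\to\ZZ$. The number $\lambda_j(g_j)=\FSW(f)$ is odd, while $\lambda_j(g_i)$ is even for $i\neq j$ by Lemma~\ref{lem:gauge}(1). So the $m\times m$ matrix $(\lambda_j(g_i))$ has odd determinant. Our relation gives $\sum_i n_i\lambda_j(g_i)=0$ for every $j$, and hence all $n_i=0$. This proves the claim.

It remains to tell the $\R_t$ apart. Every compact subset of $\R_s$ embeds in $L_s$: enclose it in a boundary sum, leave $C_0$ in $L_s$, and place the other summands in small balls. Since $L_t\subset\R_t$, Theorem~\ref{thm:taubes} shows that $\R_t\not\cong\R_s$ for $s<t$. It also shows that $\R_t\not\cong\RR^4$, since $\RR^4$ embeds in $L_s$. If orientations are ignored, each diffeomorphism type occurs for at most two values of $t$, so uncountably many types remain.
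\end{proof}

\begin{remark}
Each $g_j$ is detected by its own embedding into $Z$. We never localize an infinite rank subgroup of $\T(Z)$, so the obstruction of Konno and Mallick \cite{KM}, discussed in \cite[\S1]{Shi}, does not arise.
\end{remark}

\section{Families Seiberg--Witten Invariants}\label{sec:gauge}

We finish by stating the properties of $\FSW$ that we use and deducing Lemma~\ref{lem:gauge}. They are due to Ruberman \cite{Rub98,Rub01} and Baraglia--Konno \cite{BK}, and are collected in this form in \cite[\S2]{Bar}.

Let $Z$ be closed and simply-connected with $b^+(Z)>2$, and let $\s$ be a spin$^c$ structure whose formal dimension $\frac14(c_1(\s)^2-2\chi-3\sigma)$ is $-1$. Counting solutions of the Seiberg--Witten equations on the fibers of a mapping torus defines a homomorphism $\FSW_2$ from the group of mapping classes preserving $\s$ to $\ZZ/2$. It is natural under diffeomorphisms of pairs $(Z,\s)$. Once $H^+(Z)$ is oriented, the count on $\T(Z)$ can be made with signs. This gives the homomorphism $\FSW:\T(Z)\to\ZZ$, whose reduction modulo $2$ is $\FSW_2$.

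\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{thm:glue}
Let $(X,\s)$ be as in Lemma~\ref{lem:gauge}, and let $h$ be a diffeomorphism of $\SxS$ which is the identity on the ball used to form $X\#(\SxS)$. If $h$ preserves the orientation of $H^+(\SxS)$, then $\FSW_2(\id_X\#h)=0$. If $h$ reverses it, then $\FSW_2(\id_X\#h)=\SW(X,\s)\bmod 2$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
(1) An ambient isotopy carries the ball into the $\SxS$ summand. So $g$ is isotopic to $\id_X\#h$ with $h$ homologically trivial, and the first case of Theorem~\ref{thm:glue} applies.

(2) By additivity and naturality, $\FSW_2(g)$ is the sum of the invariants of $\rho$ on $(Z',\s')$ and on $(Z,\s)$. Since $\rho$ acts by $-1$ on $H^+(\SxS)$, the second case of Theorem~\ref{thm:glue} computes these as $\SW(X',\s')$ and $\SW(X,\s)$ modulo $2$.
\end{proof}

\begin{thebibliography}{KMPW24}
\footnotesize

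\bibitem[Akb91]{Akb} S.~Akbulut, \emph{A fake compact contractible $4$-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

\bibitem[AKMR17]{AKMR} D.~Auckly, H.~J. Kim, P.~Melvin and D.~Ruberman, \emph{Equivariant corks}, Algebr. Geom. Topol. \textbf{17} (2017), 1771--1783.

\bibitem[Bar23]{Bar} D.~Baraglia, \emph{On the mapping class groups of simply-connected smooth $4$-manifolds}, arXiv:2310.18819.

\bibitem[BK20]{BK} D.~Baraglia and H.~Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. \textbf{24} (2020), 1381--1456.

\bibitem[BG96]{BG} \v{Z}.~Bi\v{z}aca and R.~E. Gompf, \emph{Elliptic surfaces and some simple exotic $\RR^4$'s}, J. Differential Geom. \textbf{43} (1996), 458--504.

\bibitem[Cas86]{Cas} A.~Casson, \emph{Three lectures on new infinite constructions in $4$-dimensional manifolds}, in \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 201--244.

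\bibitem[DF92]{DF} S.~DeMichelis and M.~H. Freedman, \emph{Uncountably many exotic $\RR^4$'s in standard $4$-space}, J. Differential Geom. \textbf{35} (1992), 219--254.

\bibitem[Fre82]{Fre} M.~H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Gom18]{Gom} R.~E. Gompf, \emph{Group actions, corks and exotic smoothings of $\RR^4$}, Invent. Math. \textbf{214} (2018), 1131--1168.

\bibitem[GS99]{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[KPT26]{KPT} S.~Kang, J.~Park and M.~Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the $4$-sphere}, arXiv:2611.37808.

\bibitem[KLMM24]{KLMM} H.~Konno, J.~Lin, A.~Mukherjee and J.~Mu\~noz-Ech\'aniz, \emph{On four-dimensional Dehn twists and Milnor fibrations}, arXiv:2409.11961.

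\bibitem[KM24]{KM} H.~Konno and A.~Mallick, \emph{On localizing groups of exotic diffeomorphisms of $4$-manifolds}, arXiv:2406.11773.

\bibitem[KMPW24]{KMPW} V.~Krushkal, A.~Mukherjee, M.~Powell and T.~Warren, \emph{Corks for exotic diffeomorphisms}, arXiv:2407.04696.

\bibitem[Lad22]{Lad} R.~Ladu, \emph{Protocorks and monopole Floer homology}, arXiv:2205.13319.

\bibitem[MS99]{MSz} J.~W. Morgan and Z.~Szab\'o, \emph{Complexity of $4$-dimensional $h$-cobordisms}, Invent. Math. \textbf{136} (1999), 273--286.

\bibitem[Nor69]{Nor} R.~A. Norman, \emph{Dehn's lemma for certain $4$-manifolds}, Invent. Math. \textbf{7} (1969), 143--147.

\bibitem[Qui86]{Qui} F.~Quinn, \emph{Isotopy of $4$-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem[Rub98]{Rub98} D.~Ruberman, \emph{An obstruction to smooth isotopy in dimension $4$}, Math. Res. Lett. \textbf{5} (1998), 743--758.

\bibitem[Rub01]{Rub01} D.~Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. \textbf{5} (2001), 895--924.

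\bibitem[Sch18]{Sch} H.~R. Schwartz, \emph{A note on the complexity of $h$-cobordisms}, arXiv:1811.02753.

\bibitem[Shi25]{Shi} A.~Shivkumar, \emph{Exotic $\RR^4$'s with compactly supported diffeomorphisms}, arXiv:2508.02017, second version.

\bibitem[Tau87]{Tau} C.~H. Taubes, \emph{Gauge theory on asymptotically periodic $4$-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

\end{thebibliography}

\end{document}
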